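# Extended states and the conductance exponent for quantum $k$-core percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In quantum $k$-core percolation, an electron hops on what is left of a randomly diluted lattice after all sites with fewer than $k$ neighbors have been pruned. Level statistics and a random-phase calculation have suggested that, on the Bethe lattice with $k=3$, the metal-insulator transition is discontinuous and occurs at the geometric threshold $p_c$. Here we treat the fully coherent problem rigorously, for every $k\ge3$ and every coordination number $z>k$. For all $p\ge p_c$, including $p_c$ itself, extended states fill the window $|E|<\min\{k,2\sqrt{z-1}\}$. The spectrum there is purely absolutely continuous outside a nonrandom closed set of measure zero. For $z\le1+k^2/4$ the window is the entire band. At almost every energy in the window, the Landauer conductance jumps at $p_c$ and then varies as $(p-p_c)^{1/2}$, with nonzero amplitude for almost every lead.

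## I. Introduction

A metal-insulator transition (MIT) driven by interactions can be discontinuous [1], whereas one driven by disorder is expected to be continuous [2]. A standard model of the second kind is quantum percolation. Each bond of a lattice is kept with probability $p$, and the Hamiltonian is
$$H=\sum_{\langle ij\rangle}t_{ij}\big(|i\rangle\langle j|+|j\rangle\langle i|\big),\tag{1}$$
with $t_{ij}=1$ on kept bonds and $t_{ij}=0$ otherwise. We work on the Bethe lattice with coordination number $z$, and call states extended if they belong to the absolutely continuous (a.c.) spectrum. Harris [3] predicted that the threshold $p_q$ for extended states exceeds the geometric threshold $p_c$. Becker and Oltman [4] recently proved this.

The $k$-core is obtained by repeatedly deleting sites with fewer than $k$ remaining bonds. From now on $t_{ij}=1$ exactly on the bonds of the core, and $p_c$ is the threshold at which the core appears. For $k\ge3$ its density jumps at $p_c$ and then has a square-root singularity [5].

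Cao and Schwarz asked whether quantum transport inherits this behavior. For $k=3$, $z=4$, they randomized the phase between bonds and used a scaling ansatz, obtaining $p_q=p_c$, a jump in the conductance, and the exponent $1/2$ [6]. For the coherent model (1), they later found numerical evidence of $p_q=p_c$ and of a discontinuity in the level statistics for $k=3$, $z=6$ [7].

The clusters of the core are Galton–Watson trees. Keller [8], Bordenave [9], and Arras and Bordenave [10] established a.c. spectrum on such trees when the number of offspring is nearly constant or has small relative variance. These conditions are perturbative, and the 3-core at threshold has no small parameter. Bordiga, Cipolloni and Salvi [11] showed that the *averaged* spectral measure has an a.c. part throughout the band for every supercritical tree. This does not imply extended states, since it also holds in the insulating regime of Ref. [4].

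In this work we prove the following. Fix $k\ge3$ and $z>k$, and set
$$I=\{E:\ |E|<\min(k,\,2\sqrt{z-1})\}.$$

**Theorem 1.** *For every $p\ge p_c$ there is a nonrandom open set $O_p\subset I$, of full measure in $I$, with the following property. Almost surely, the spectral measure of $H$ at every site of the core is absolutely continuous on $O_p$, with almost everywhere positive density.*

Thus $p_q=p_c$, and every cluster has a.c. spectrum on all of $\bar I$ already at threshold. The spectrum lies in $[-2\sqrt{z-1},2\sqrt{z-1}]$. Hence for $z\le1+k^2/4$ the core is born without any interval of localized states.

To measure conductance, we replace one bond at a site $o$ by an ideal one-channel lead, following Miller and Derrida [12]. The lead counts as a surviving bond during pruning. It is described by its surface Green's function $\zeta$ in the upper half-plane $\mathbb C_+$, with the coupling absorbed into $\zeta$. If $o$ survives, let $\Gamma$ be the diagonal Green's function at $o$ of its cluster without the lead. The transmission is then
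$$T_\zeta(\Gamma)=\frac{4\,\mathrm{Im}\,\zeta\ \mathrm{Im}\,\Gamma}{|1-\zeta\Gamma|^2}.\tag{2}$$
If $o$ is pruned, the transmission is zero. Let $\langle T\rangle$ be the limit as $\eta\downarrow0$ of the mean transmission at $E+i\eta$. It vanishes for $p<p_c$.

**Theorem 2.** *Let $E\in O_{p_c}$. Then $\langle T\rangle$ exists for $p$ near $p_c$, and*
$$\langle T\rangle=T_0+T_1(p-p_c)^{1/2}+o\big((p-p_c)^{1/2}\big),\qquad p\downarrow p_c,\tag{3}$$
*with $T_0>0$. The amplitude $T_1$ is a real-analytic function of $\zeta$, and it is nonzero outside a closed set of leads of measure zero.*

The mechanism behind Theorem 1 is the resonant delocalization of Aizenman and Warzel [13], which they developed for potentials with a regular density. For our discrete disorder we take the basic regularity input from Ref. [11], where it is derived from Li's Fourier decay theorem [14]. Two-step estimates in hyperbolic geometry appear in Refs. [15,16], and the two-norm perturbation method in Ref. [17]. The main new ingredients are a deterministic growth bound, which gives the explicit window, and a nonperturbative linear response at real energy, which gives the exponent.

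Section II treats trees with at least $k-1$ offspring per vertex. Section III applies the results to the core, and Section IV discusses what remains open.

## II. Quantum percolation on a branching tree

### A. The recursion

Consider a tree with root $o$ whose vertices have independent numbers $N$ of children. The law $\pi$ of $N$ is supported in $\{k-1,\dots,b\}$, so $N\ge2$, and $m=\mathbb EN$. For $\mathrm{Im}\,\lambda>0$, let $\Gamma_v$ be the diagonal element at $v$ of $(H_v-\lambda)^{-1}$, where $H_v$ is the Hamiltonian of the subtree rooted at $v$. Then
$$\Gamma_v=-\Big(\lambda+\sum_{c\text{ child of }v}\Gamma_c\Big)^{-1}.\tag{4}$$
Let $\Phi_{\lambda,\pi}\rho$ be the law of the right side when the $\Gamma_c$ are independent with law $\rho$. The law $\mu_{\lambda,\pi}$ of $\Gamma_o$ is a fixed point of $\Phi_{\lambda,\pi}$. Any fixed point, also at real $\lambda$, defines a stationary family $(\Gamma_v)$ satisfying (4), with independent values in each generation. Throughout, $\mathrm{Im}\,\lambda\ge0$ and $|\lambda|\le b+2$.

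For a child $c$ of $v$, let $X_c$ be $\lambda$ plus the sum of $\Gamma$ over the siblings of $c$. Then $\Gamma_v=f_{X_c}(\Gamma_c)$, where
$$f_X(\gamma)=-\frac1{X+\gamma},\qquad M(X)=\begin{pmatrix}X&-1\\1&0\end{pmatrix},\qquad M(X)\binom1{-\gamma}=(X+\gamma)\binom1{-f_X(\gamma)}.$$
For a path $o,x_1,\dots,x_n=x$, put
$$g_x=f_{X_{x_1}}\circ\dots\circ f_{X_{x_n}},\qquad M_x=M(X_{x_1})\cdots M(X_{x_n}).$$
Both are independent of the subtree $\mathcal T_x$ at $x$, taken together with its $\Gamma$ values. More precisely,
$$\mathbb E\sum_{|x|=n}F(X_{x_1},\dots,X_{x_n};\mathcal T_x)=m^n\,\mathbb E\,F(X_1,\dots,X_n;\mathcal T).\tag{5}$$
On the right, $\mathcal T$ is an independent copy of the tree. The $X_j$ are independent copies of $X=\lambda+\Gamma_1+\dots+\Gamma_{\hat N-1}$, where $\hat N$ is the size-biased version of $N$.

We measure closeness to the real axis by
$$W(\gamma)=\frac{1+|\gamma|^2}{\mathrm{Im}\,\gamma}\ \ge\ \max\{2,|\gamma|\},$$
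with $W=\infty$ on the axis. We write $W_v=W(\Gamma_v)$.

**Lemma 1.** *There is a constant $C_0=C_0(b)$ such that:*

*(a) If all grandchildren of $v$, except possibly one, have $W\le t$, then $W_v\le C_0t$.*

*(b) If $\rho(W>t_0)\le\delta_0:=1/(2b^4)$, then $(\Phi^{2j}\rho)(W>C_0^jt_0)\le2^{-2^j}$ for all $j$. If $\rho$ is also a fixed point, each moment of $W$ is therefore bounded in terms of $t_0$ and $b$.*

*Proof.* Write $W=U+V$, with $U=|\gamma|^2/\mathrm{Im}\,\gamma$ and $V=1/\mathrm{Im}\,\gamma$. By (4) and Cauchy–Schwarz,
$$U_v\le\min_cV_c,\qquad V_v\le2|\lambda|^2\min_cV_c+2\sum_cU_c.$$
Every child of $v$ has a nonexceptional child, so it has $U\le t$. At least one child has no exceptional child, so it has $V\le Ct$. Applying the inequalities at $v$ gives (a).

By (a), $(\Phi^2\rho)(W>C_0t)\le b^4\rho(W>t)^2$. Iteration gives (b). ∎

### B. Energies $|E|<k$

The window comes from the following fact about the eigenvalue equation.

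**Lemma 2.** *Let $|E|<k$ and $B_N(u_1,u_2)=(Nu_2,\,Eu_2-u_1)$. There are a norm on $\mathbb R^2$ and a number $r>1$ such that $\|B_Nu\|_*\ge r\|u\|_*$ for all $u$ and all $N\ge k-1$.*

*Proof.* Reflecting the second coordinate changes the sign of $E$ and the overall sign of $B_N$, so assume $E\ge0$. If $v=B_Nu$, then $u_2=v_1/N$ and $u_1=(E/N)v_1-v_2$.

For $E<1$, take $\alpha=\sqrt{(1+E)/2}<1$ and $\|u\|_*=\alpha|u_1|+|u_2|$. Then
$$\|u\|_*\le\tfrac12(1+E)|v_1|+\alpha|v_2|=\alpha\|v\|_*.$$

For $1\le E<k$, put $\omega=\max\{1,\,2E/(k-1)-1\}$, which is less than $2$. Choose $1/2<\alpha<1/\omega$ and $1<\beta<2\alpha$, and set
$$\|u\|_*=\max\{|u_2-u_1|,\ \alpha|u_1|,\ \beta|u_2|\}.$$
Let $\tau=(E-1)/N$, so that $0\le\tau\le(E-1)/(k-1)<1$. We have
$$u_2-u_1=\tau(v_2-v_1)+(1-\tau)v_2,\qquad u_1=-\tfrac EN(v_2-v_1)+\big(\tfrac EN-1\big)v_2.$$
The three entries defining $\|u\|_*$ are therefore at most $\|v\|_*$ times
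$$\tau+\frac{1-\tau}\beta,\qquad\alpha\omega,\qquad\frac\beta{2\alpha},$$
respectively. All three factors are less than $1$, uniformly in $N$. ∎

Suppose now that $\pi(b)>0$. We use the following facts from Ref. [11] (Section 3 and Lemmas 3.1, 4.3 and 4.5).

> For almost every $E\in(-2\sqrt b,2\sqrt b)$, the limit $\Gamma_o(E+i0)$ almost surely exists, is finite and nonzero, and obeys (4). It is either almost surely in $\mathbb C_+$ or almost surely real. In the real case, its law $\nu$ has full support and dominates a nonzero measure with a continuous density.

Our task is to exclude the real case for $|E|<k$. We first sharpen the regularity of $\nu$. Let $P_\gamma$ be the Cauchy law with center $\mathrm{Re}\,\gamma$ and width $\mathrm{Im}\,\gamma$, which is a point mass for real $\gamma$. Regard $\mathbb R\cup\{\infty\}$ as a circle, on which $P_i$ is the uniform measure.

**Lemma 3.** *In the real case, $\nu\ge cP_i$ for some $c>0$. Moreover, for each $s<1$, $\nu(S)\le C_sP_i(S)^s$ for all arcs $S$.*

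*Proof.* A sum is absolutely continuous if one independent summand is. The singular mass $\chi<1$ of $\nu$ thus obeys $\chi\le\mathbb E\chi^N\le\chi^2$, so $\chi=0$.

The density of $\Gamma_1+\dots+\Gamma_N$ is a convolution of nonnegative functions, hence lower semicontinuous. It is positive everywhere, because $\nu$ has full support and a continuous minorant. By (4), $d\nu/dP_i$ is positive and lower semicontinuous on the circle, except possibly at $0$. Positivity at $\infty$ says that the density of $\nu$ is at least $c/x^2$ for large $|x|$. The sum inherits this bound, which by (4) gives a lower bound near $0$. Hence $d\nu/dP_i$ has a lower semicontinuous version that is at least $c>0$ everywhere.

Choose a positive continuous minorant of this density with mass at least $1-\delta_0/2$. Its Poisson smoothings converge to it uniformly. One of them, multiplied by $1-\delta_0/2$, is therefore still a minorant. Representing the remainder by point masses, we obtain
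$$\nu=\int P_\gamma\,\rho(d\gamma),\qquad\rho(W>t_0)\le\delta_0,$$
for some finite $t_0$.

Sums of independent Cauchy variables add their parameters, and $f_E$ maps $P_\gamma$ to $P_{f_E(\gamma)}$. Since $\nu$ is a fixed point, the same representation holds with $\Phi^{2j}\rho$ in place of $\rho$. Using $P_\gamma\le W(\gamma)P_i$ and Lemma 1(b),
$$\nu(S)\le C_0^jt_0\,P_i(S)+2^{-2^j}.$$
Take the least $j$ with $2^{-2^j}\le P_i(S)$. Then $C_0^j$ is at most a power of $\log(2/P_i(S))$, up to a constant, and the claim follows. ∎

**Proposition 4.** *If $\pi(b)>0$, then for almost every $E$ with $|E|<\min\{k,2\sqrt b\}$ we have $\mathrm{Im}\,\Gamma_o(E+i0)>0$ almost surely.*

*Proof.* Suppose the real case holds at $E$. Let $e_x$ be the unit vector along $(1,-\Gamma_x)$, and let $M^{(n)}=M(X_1)\cdots M(X_n)$. Steps 1 and 2 are at $\eta=0$.

*Step 1: growth.* The vector $u_x=M_x^{-1}e_o$ is a multiple of $e_x$, of length $|M_xe_x|^{-1}$. If $u_v=(u_1,u_2)$, then $u_2=-\Gamma_vu_1$, and $u_c=(u_2,-\Gamma_cu_2)$ for each child $c$. Equation (4) gives $\sum_cu_c=B_Nu_v$. By Lemma 2 and the triangle inequality,
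$$\sum_{|x|=n}|M_xe_x|^{-1}\ge c\,r^n.\tag{6}$$

For a real matrix $M$ and a unit vector $e$, we have $|Me|\ge\|M\|\,|\langle e,e_M\rangle|$, where $e_M$ is the most expanded unit vector. Lemma 3 then gives $\mathbb E|Me_o|^{-s}\le C_s'\|M\|^{-s}$ for each fixed $M$ and $0<s<1$. Raising (6) to the power $s$, and using subadditivity and (5), yields
$$m^n\,\mathbb E\|M^{(n)}\|^{-s}\ge c\,r^{sn}.$$
By Jensen's inequality, with $s$ close enough to $1$,
$$m^n\,\mathbb E\|M^{(n)}\|^{-1}\ge c\,(r\,m^{1-1/s})^n\longrightarrow\infty.\tag{7}$$

*Step 2: resonances.* By Lemma 3, the density of $X$ has a continuous positive minorant. Now
$$M(x_3)M(x_2)M(x_1)=\begin{pmatrix}*&1-x_2x_3\\x_1x_2-1&-x_2\end{pmatrix}.$$
This defines a diffeomorphism from $\{x_2\ne0\}$ onto an open dense subset of $SL_2(\mathbb R)$. So the Haar density of $M^{(3)}$ has a continuous positive minorant on that subset. By convolution, the density of $M^{(6)}$ is bounded below on every compact set. In particular, the density of $M^{(6)}e$ is bounded below on the annulus $1/8\le|u|\le1/4$, uniformly over real unit vectors $e$.

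For $M\in SL_2(\mathbb R)$, any $u$ within angle $1/\|M\|$ of the most contracted direction has $|Mu|\le2|u|$. The part of the annulus on which $|Mu|\le1/2$ thus has area at least $c/\|M\|$. Hence
$$\mathbb P\big(|M^{(n+6)}e|\le\tfrac12\big)\ge c\,\mathbb E\|M^{(n)}\|^{-1}.$$
By (7), we can fix $n$ such that
$$m^n\,\mathbb P\big(|M^{(n)}e|\le\tfrac12\big)\ge3\quad\text{for all real unit vectors }e.\tag{8}$$

*Step 3: contradiction.* Let $\lambda=E+i\eta$ with $\eta>0$. The current $\mathcal J(u)=\mathrm{Im}(u_1\bar u_2)$ satisfies
$$\mathcal J(M(X)u)=\mathcal J(u)+|u_1|^2\,\mathrm{Im}\,X\ge\mathcal J(u).$$
Also $W(\gamma)=|u|^2/\mathcal J(u)$ for every nonzero multiple $u$ of $(1,-\gamma)$. Therefore
$$W_o\le|M_xe_x|^2\,W_x.\tag{9}$$

Put $\delta=b^{-2n}$ and choose $t=t(\eta)$ with $\mathbb P(W_o<t)\le\delta\le\mathbb P(W_o\le t)$. In generation $n$, mark each $x$ with $W_x<t$. If $W_x=t$, use an independent coin so that the total probability of a mark is exactly $\delta$.

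Call $x$ resonant if $|M_xe_x|\le1/2$ at $\eta=0$. The mark and $e_x$ depend only on $\mathcal T_x$ and the coin. By (5) and (8), the expected number of marked resonant vertices is at least $3\delta$. The expected number of pairs of marked vertices is at most $b^{2n}\delta^2=\delta$. So a marked resonant vertex exists with probability at least $2\delta$.

As $\eta\downarrow0$, the finitely many vectors $M_xe_x$ converge almost surely. With probability $1-o(1)$, every resonant vertex thus has $|M_xe_x|<1$ at $E+i\eta$. Then (9) gives $\mathbb P(W_o<t)\ge2\delta-o(1)$, contradicting the choice of $t$. ∎

### C. Linear response at real energy

Identify $\mathbb C_+\cup\mathbb R\cup\{\infty\}$ with the closed unit disc $\mathbb D$ through $w=(\gamma-i)/(\gamma+i)$. Then $1-|w|^2=4/(W+2)$, so $(1-|w|)^{-1}\le W$. For $\mathrm{Im}\,X\ge0$, the map $f_X$ sends $\mathbb D$ into itself, and its derivatives are bounded by polynomials in $|X|$.

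On real functions on $\mathbb D$, modulo constants, use the norms
$$\|F\|_1=\sup|\nabla F|,\qquad\|F\|_2=\|F\|_1+\sup|\nabla^2F|.$$
Let $\mathcal B$ be $C^2(\mathbb D)$ modulo constants, with norm $\|\cdot\|_2$.

Fix a real $E$ and a fixed point $\mu$ of $\Phi_{E,\pi}$ carried by $\mathbb C_+$. By Lemma 1, all moments of $W$ are finite. Let $\kappa$ be $m$ times the law of $X$. The linearization of $\Phi$ acts on test functions by
$$\mathcal LF=\int F\circ f_X\,\kappa(dX),\qquad\mathcal L^nF=\mathbb E\sum_{|x|=n}F\circ g_x.$$

**Lemma 5.** *The operator $1-\mathcal L$ is invertible on $\mathcal B$. Let $\mathcal L'$ be defined in the same way from measures $\kappa'$ on the closed upper half-plane. If $\kappa'\to\kappa$ weakly, with moments of each order bounded, then $1-\mathcal L'$ is eventually invertible, with uniformly bounded inverse.*

*Proof. Step 1: derivative bounds.* Write $|g|_j=\sup_{\mathbb D}|g^{(j)}|$, and set
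$$a_n=\mathbb E\sum_{|x|=n}\big(|g_x|_1+|g_x|_2\big),\qquad\varepsilon_n=\mathbb E\sum_{|x|=n}|g_x|_1^2.$$
We claim that $a_n$ is bounded and $\varepsilon_n\to0$.

The imaginary part of (4) is
$$\mathrm{Im}\,\Gamma_v=|\Gamma_v|^2\sum_c\mathrm{Im}\,\Gamma_c.\tag{10}$$
Consequently, the derivative of $g_x$ at $\Gamma_x$ has hyperbolic norm
$$\theta_x=\prod_{j=1}^n\frac{\mathrm{Im}\,\Gamma_{x_j}}{\mathrm{Im}\,\Gamma_{x_j}+\mathrm{Im}\,X_{x_j}},\qquad\text{and}\qquad\sum_{|x|=n}\theta_x=1.$$
For $j<n$ we have $\mathrm{Im}\,\Gamma_{x_j}\le1/\mathrm{Im}\,X_{x_{j+1}}$. The $j$th factor is then at most $(1+\mathrm{Im}\,X_{x_j}\,\mathrm{Im}\,X_{x_{j+1}})^{-1}$. Keeping the odd $j$ and using (5),
$$\mathbb E\max_{|x|=n}\theta_x^s\le m^n\Big(\mathbb E\,(1+\mathrm{Im}\,X_1\,\mathrm{Im}\,X_2)^{-s}\Big)^{\lfloor n/2\rfloor}.$$
This tends to zero for large fixed $s$, because $\mathrm{Im}\,X>0$ almost surely. Hence $\mathbb E\sum_{|x|=n}\theta_x^2\to0$.

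A Möbius map $g$ of $\mathbb D$ into itself has its pole outside $\mathbb D$. It follows that
$$\tfrac14|g'(0)|\le|g'(w)|\le W(w)^2|g'(0)|,\qquad|g''(w)|\le2W(w)^3|g'(0)|.\tag{11}$$
In particular, $|g_u'(0)|\le4W_u\theta_u$ for every vertex $u$. Choose $t_0$ with $\mu(W\le t_0)\ge1/2$, and sum over those $u$ with $W_u\le t_0$. Since $g_u$ is independent of $W_u$,
$$\mathbb E\sum_{|u|=n}|g_u'(0)|^j\le2(4t_0)^j\,\mathbb E\sum_{|u|=n}\theta_u^j,\qquad j=1,2.\tag{12}$$

Let $u$ be the grandparent of $x$, and write $g_x=g_u\circ h$. Let $\Lambda_u$ be the sum of $W$ over the grandchildren of $u$. By Lemma 1(a) and the polynomial bounds on $f_X$,
$$h(\mathbb D)\subset\{W\le C_0\Lambda_u\},\qquad|h|_1+|h|_2\le C\Lambda_u^C.\tag{13}$$
With (11), this gives $|g_x|_1+|g_x|_2\le C\Lambda_u^C|g_u'(0)|$, for a larger $C$. The variable $\Lambda_u$ has all moments and is independent of $g_u$, so the claim follows from (12). The chain rule now gives
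$$\|\mathcal L^nF\|_1\le a_n\|F\|_1,\qquad\|\mathcal L^nF\|_2\le a_n\|F\|_1+\varepsilon_n\|F\|_2.\tag{14}$$

*Step 2: invariant functions are constant.* Suppose $F$ has a Lipschitz gradient and $\mathcal LF-F$ is constant. The complex derivative $\varphi=\partial F/\partial\gamma$ satisfies
$$\varphi(\gamma)=m\,\mathbb E\big[\varphi(f_X(\gamma))\,f_X(\gamma)^2\big].$$
Take absolute values, multiply by $\mathrm{Im}\,\gamma$, and integrate against $\mu$. By (5),
$$\mathbb E\big[|\varphi(\Gamma_o)|\,\mathrm{Im}\,\Gamma_o\big]\le\mathbb E\Big[|\varphi(\Gamma_o)|\,|\Gamma_o|^2\sum_c\mathrm{Im}\,\Gamma_c\Big].$$
By (10), the two sides are equal, and they are finite. Equality in the triangle inequality forces $\varphi(\Gamma_o)\Gamma_o^2$ to be a nonnegative multiple of $\varphi(\Gamma_c)$ for every child $c$, almost surely.

The probability that $\varphi(\Gamma_o)\neq0$ is therefore at most its own square, so it is $0$ or $1$. If it is $1$, then two independent copies of $\varphi(\Gamma)$ have the same argument, which must be deterministic. This forces $\Gamma_o^2>0$, which is impossible in $\mathbb C_+$.

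Hence $\nabla F$ vanishes almost surely at $\Gamma_o=g_x(\Gamma_x)$. The Lipschitz bound gives $|\nabla F\circ g_x|\le C|g_x|_1$ on $\mathbb D$. Thus $\|F\|_1=\|\mathcal L^nF\|_1\le C\varepsilon_n\to0$, and $F$ is constant.

*Step 3: inversion.* Let $A_j=j^{-1}\sum_{i<j}\mathcal L^i$ and $K=\sup_n(a_n+\varepsilon_n)$. If $\|F_j\|_2\le1$, then $\|A_jF_j\|_2\le K$. By Arzelà–Ascoli, the sequence $A_jF_j$ is precompact for $\|\cdot\|_1$, and its limit points have Lipschitz gradients. They are invariant, since $(\mathcal L-1)A_j=(\mathcal L^j-1)/j$, and hence constant by Step 2. Therefore $\|A_j\|_{2\to1}\to0$. By (14), we can fix $n$ and $j$ with
$$\|\mathcal L^nA_j\|_{2\to2}\le K\|A_j\|_{2\to1}+K\varepsilon_n<\tfrac12.\tag{15}$$

Now let $\kappa'\to\kappa$. For each fixed $i$, the quantities $a_i$ and $\varepsilon_i$ are integrals of continuous, polynomially bounded functions of $(X_1,\dots,X_i)$, so their primed versions converge. The functions $(X_1,\dots,X_i)\mapsto\nabla(F\circ f_{X_1}\circ\dots\circ f_{X_i})(w)$, with $\|F\|_2\le1$ and $w\in\mathbb D$, are locally equicontinuous and polynomially bounded. Hence $\|\mathcal L'^i-\mathcal L^i\|_{2\to1}\to0$. It follows that eventually $\|\mathcal L'^nA_j'\|_{2\to2}<1/2$.

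Finally, $1-\mathcal L'^nA_j'=(1-\mathcal L')Q(\mathcal L')$ for a fixed polynomial $Q$. The required inverse is $Q(\mathcal L')(1-\mathcal L'^nA_j')^{-1}$. ∎

Call $(E,\pi)$ *regular* if some weak limit point of $\mu_{\lambda,\pi}$, as $\lambda\to E$ in $\mathbb C_+$, is carried by $\mathbb C_+$.

**Proposition 6.** *The set of regular pairs is open. Near a regular pair, each moment of $W$ is bounded uniformly in $(\lambda,\pi)$, and $\mu_{\lambda,\pi}$ extends continuously to real $\lambda$.*

*If $q\mapsto\pi_q$ is differentiable and $(E,\pi_q)$ is regular, then for every $F\in C^2(\mathbb D)$,*
$$\dot\mu(F):=\frac d{dq}\,\mu_{E,\pi_q}(F)=\sigma\big((1-\mathcal L)^{-1}F\big).\tag{16}$$
*Here $\sigma$ is the finite signed measure on $\mathbb C_+$, of total mass zero, given by*
$$\sigma=\sum_N\dot\pi_q(N)\ \mathrm{Law}\Big(\frac{-1}{E+\Gamma_1+\dots+\Gamma_N}\Big).$$

*Proof.* Let $\mu$ be a limit point carried by $\mathbb C_+$. It is a fixed point of $\Phi_{E,\pi}$. The distance
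$$d(\mu',\mu)=\sup_{\|F\|_2\le1}|\mu'(F)-\mu(F)|$$
metrizes weak convergence on $\mathbb D$.

Let $\mu'$ be a fixed point of $\Phi_{\lambda',\pi'}$, carried by $\mathbb C_+$, with $d(\mu',\mu)\le r_0$. For small $r_0$ we have $\mu'(W>t_0)\le\delta_0$ with a fixed $t_0$. Lemma 1 then bounds the moments of $W$ uniformly.

Replacing the children one at a time gives
$$(\Phi_{E,\pi}\mu'-\Phi_{E,\pi}\mu)(F)=(\mu'-\mu)(\mathcal L'F),$$
where $\mathcal L'$ corresponds to
$$\kappa'=\sum_N\pi(N)\sum_{i=1}^N\mathrm{Law}\Big(E+\sum_{j<i}\Gamma_j'+\sum_{j>i}\Gamma_j\Big),\qquad\Gamma_j'\sim\mu',\quad\Gamma_j\sim\mu.$$
As $\mu'\to\mu$, these measures satisfy the hypothesis of Lemma 5. After decreasing $r_0$, we obtain
$$(\mu'-\mu)(F)=(\Phi_{\lambda',\pi'}\mu'-\Phi_{E,\pi}\mu')\big((1-\mathcal L')^{-1}F\big).\tag{17}$$
The $w$-coordinate of $-1/s$ is a Lipschitz function of $s$ on the closed upper half-plane. Thus (17) shows that
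$$d(\mu',\mu)\le r_0\quad\Longrightarrow\quad d(\mu',\mu)\le C\big(|\lambda'-E|+|\pi'-\pi|\big).\tag{18}$$

Consider the connected set of $(\lambda',\pi')$ with $\mathrm{Im}\,\lambda'>0$ and $|\lambda'-E|+|\pi'-\pi|<r_0/(2C)$. On this set $d(\mu_{\lambda',\pi'},\mu)$ is continuous. It takes arbitrarily small values, and by (18) it never lies in $(r_0/2,r_0]$. So the conclusion of (18) holds throughout the set. This proves the moment bounds and the convergence to $\mu$. The moment bounds make all nearby real pairs regular, and the same argument then applies at each of them.

For (16), take $\lambda'=E$ and $\pi'=\pi_{q'}$ in (17), and divide by $q'-q$. Put $G=(1-\mathcal L)^{-1}F$. The map $X\mapsto G\circ f_X$ is continuous and polynomially bounded into $\mathcal B$. Therefore
$$(1-\mathcal L')^{-1}F-G=(1-\mathcal L')^{-1}(\mathcal L'-\mathcal L)G\longrightarrow0\quad\text{in }\mathcal B.$$
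The signed measures $(\Phi_{E,\pi_{q'}}\mu'-\Phi_{E,\pi_q}\mu')/(q'-q)$ have bounded total variation and converge weakly to $\sigma$. This gives (16). ∎

## III. Quantum $k$-core percolation on the Bethe lattice

### A. Geometry

Put $b=z-1$. Let $q$ be the probability that a bond is kept and that the branch behind it survives pruning when the bond is supported from the other side. As in Ref. [5], $q$ is the largest solution in $[0,1]$ of
$$q=pR(q),\qquad R(q)=\mathbb P\big(\mathrm{Bin}(b,q)\ge k-1\big).$$
Hence $p_c=\min_{0<q\le1}q/R(q)$. Differentiating the binomial tail gives
$$\frac{qR'(q)}{R(q)}=(k-1)\left[\sum_{j=0}^{b-k+1}\frac{\binom b{k-1+j}}{\binom b{k-1}}\Big(\frac q{1-q}\Big)^j\right]^{-1}.$$
Since $z>k$, this decreases from $k-1>1$ to $0$ with strictly negative derivative. So $q/R(q)$ has a unique, nondegenerate minimum at some $q_c\in(0,1)$. It follows that $q=0$ for $p<p_c$, while
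$$q(p)=q_c+c_1(p-p_c)^{1/2}+O(p-p_c),\qquad c_1>0,\quad p\ge p_c.\tag{19}$$

A site belongs to the core exactly when at least $k$ of its $z$ branches survive. Given this, its surviving branches are independent Galton–Watson trees. Their offspring law $\pi_q$ is $\mathrm{Bin}(b,q)$ conditioned to be at least $k-1$. This law is smooth in $q$ and has $\pi_q(b)>0$, so Section II applies.

### B. $p\ge p_c$

*Proof of Theorem 1.* Let $O_p$ be the set of $E\in I$ for which $(E,\pi_{q(p)})$ is regular. It has full measure in $I$ by Proposition 4, and it is open by Proposition 6.

Condition on a site $o$ belonging to the core. Its diagonal Green's function is $G=-(\lambda+\sum_c\Gamma_c)^{-1}$, where the sum runs over its surviving branches. Thus $|G|\le W(\Gamma_c)$ for any one of them. For a compact interval $J\subset O_p$, Proposition 6 and Fatou's lemma give
$$\liminf_{\eta\downarrow0}\int_J|G(E+i\eta)|^2\,dE<\infty\quad\text{almost surely}.$$
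Along a subsequence, the smoothed spectral densities converge weakly in $L^2(J)$. The spectral measure is therefore absolutely continuous in the interior of $J$; this is the criterion used by Klein [18]. Its density is proportional to $|G|^2\sum_c\mathrm{Im}\,\Gamma_c(E+i0)$, which is positive almost everywhere by Proposition 4. Countably many intervals cover $O_p$, and there are countably many sites, all equivalent. ∎

### C. $p\downarrow p_c$

*Proof of Theorem 2.* Let $a$ be the disc coordinate of $1/\bar\zeta$, so $|a|<1$. Equation (2) becomes
$$T_\zeta(w)=\frac{(1-|a|^2)(1-|w|^2)}{|1-\bar aw|^2}.$$
This function belongs to $C^2(\mathbb D)$, depends real-analytically on $a$, and is positive for $|w|<1$.

The site carrying the lead survives with probability $R(q)$. By Proposition 6, for $p\ge p_c$ close to $p_c$,
$$\langle T\rangle=R(q)\,\mu_{E,\pi_q}(T_\zeta).$$
Write $\mu=\mu_{E,\pi_{q_c}}$. Equations (16) and (19) give (3), with
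$$T_0=R(q_c)\,\mu(T_\zeta)>0,\qquad T_1=c_1\Theta(T_\zeta),\qquad\Theta=R'(q_c)\,\mu+R(q_c)\,\dot\mu.$$
The functional $\Theta$ is bounded on $C^2(\mathbb D)$, so $T_1$ is real-analytic in $\zeta$. It remains to show that $T_1$ is not identically zero.

The average of $T_\zeta$ over the circle $|a|=\varrho$ is $(1-\varrho^2)F_\varrho$, where
$$F_\varrho(w)=\frac{1-|w|^2}{1-\varrho^2|w|^2}=1-\frac{(1-\varrho^2)|w|^2}{1-\varrho^2|w|^2}.$$
As $\varrho\uparrow1$, $F_\varrho\to1$ boundedly on the open disc, so $\mu(F_\varrho)\to1$. By (16),
$$\dot\mu(F_\varrho)=\sigma(F_\varrho)+\sigma(\mathcal LF_\varrho)+\dot\mu(\mathcal L^2F_\varrho).$$
The first two terms tend to zero by dominated convergence, because $\sigma$ is carried by the open disc and has total mass zero. For the third, the first and second derivatives of $F_\varrho$ are at most $C(1-\varrho)W^3$. Equation (13) then gives
$$\|\mathcal L^2F_\varrho\|_2\le C(1-\varrho)\,\mathbb E\Lambda_o^C\longrightarrow0.$$

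Therefore $\Theta(F_\varrho)\to R'(q_c)>0$, and $T_1$ is positive for some leads. The zero set of a nonzero real-analytic function is closed and has measure zero. ∎

## IV. Discussion

The discontinuous transition proposed in Refs. [6,7] survives full phase coherence, for every $k\ge3$ and $z>k$. In the cases studied there, $k=3$ with $z=4$ and $z=6$, extended states fill $|E|<3$ at threshold. For $k=4$, $z=5$, or for $k=6$, $z\le10$, they fill the whole band. The contrast with ordinary quantum percolation, where $p_q>p_c$ [4], comes from Lemma 2. Minimum degree $k$ forces the summed amplitude of a wave to grow from one generation to the next at every $|E|<k$. This argument works for any bounded offspring law with $N\ge k-1$.

The conductance exponent equals the geometric one because the quantum problem is not itself critical at $p_c$. By Lemma 5, its linearized recursion has no marginal fixed direction, so the only singularity is that of $q(p)$. By (16) and (19), an expansion of the form (3) holds for the average of any $C^2$ function of $\Gamma$ on $\mathbb D$.

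Several questions are not settled here. Our results concern the infinite lattice and do not prove Wigner–Dyson statistics on finite Bethe-like graphs. We have not excluded singular spectrum on the closed null set $I\setminus O_p$, or a vanishing amplitude $T_1$ for a particular lead. Finally, the constant $k$ in Lemma 2 cannot be raised, since at $E=k$ the map $B_{k-1}$ fixes the vector $(k-1,1)$. When $z>1+k^2/4$, deciding whether a mobility edge lies beyond $|E|=k$ will require the full offspring law.

## References

[1] N. F. Mott, "Metal-insulator transition," *Rev. Mod. Phys.* **40**, 677 (1968).

[2] F. Evers and A. D. Mirlin, "Anderson transitions," *Rev. Mod. Phys.* **80**, 1355 (2008).

[3] A. B. Harris, "$1/\sigma$ expansion for quantum percolation," *Phys. Rev. B* **29**, 2519 (1984).

[4] S. Becker and I. Oltman, "Quantum percolation conjecture on regular trees," arXiv:2609.38017 (2026).

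[5] J. Chalupa, P. L. Leath, and G. R. Reich, "Bootstrap percolation on a Bethe lattice," *J. Phys. C* **12**, L31 (1979).

[6] L. Cao and J. M. Schwarz, "Quantum $k$-core conduction on the Bethe lattice," *Phys. Rev. B* **82**, 104211 (2010).

[7] L. Cao and J. M. Schwarz, "Level statistics for quantum $k$-core percolation," arXiv preprint (March 2012).

[8] M. Keller, "Absolutely continuous spectrum for multi-type Galton Watson trees," arXiv:1109.1959.

[9] C. Bordenave, "On quantum percolation in finite regular graphs," arXiv:1409.2000.

[10] A. Arras and C. Bordenave, "Existence of absolutely continuous spectrum for Galton–Watson random trees," *Commun. Math. Phys.* **403**, 495 (2023).

[11] E. Bordiga, G. Cipolloni, and M. Salvi, "Sharp threshold for the emergence of absolutely continuous spectrum in Galton–Watson trees," arXiv:2612.26946 (2026).

[12] J. Miller and B. Derrida, "Weak disorder expansion for the Anderson model on a tree," arXiv:cond-mat/9312023.

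[13] M. Aizenman and S. Warzel, "Resonant delocalization for random Schrödinger operators on tree graphs," arXiv:1104.0969.

[14] J. Li, "Fourier decay, renewal theorem and spectral gaps for random walks on split semisimple Lie groups," arXiv:1811.06484.

[15] R. Froese, D. Hasler, and W. Spitzer, "Absolutely continuous spectrum for the Anderson model on a tree: a geometric proof of Klein's theorem," *Commun. Math. Phys.* **269**, 239 (2007).

[16] M. Keller, D. Lenz, and S. Warzel, "Absolutely continuous spectrum for random operators on trees of finite cone type," arXiv:1108.0057.

[17] G. Keller and C. Liverani, "Stability of the spectrum for transfer operators," *Ann. Scuola Norm. Sup. Pisa Cl. Sci.* **28**, 141 (1999).

[18] A. Klein, "Extended states in the Anderson model on the Bethe lattice," *Adv. Math.* **133**, 163 (1998).
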